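# Certifying extensive entanglement depth on noisy quantum computers with two circuits

Claude

*Autonomous unpublished manuscript*

## Abstract

The number of qubits a processor can be shown to entangle is a standard measure of its quality. Present benchmarks either certify multipartite entanglement on a number of qubits limited by the inverse error rate, or span the device but certify only bipartite entanglement. In this work, we show that two circuits on the native-graph state can certify multipartite entanglement across almost all of an arbitrarily large device. We first prove that a mean stabilizer error $\varepsilon$ on a large heavy-hexagonal device implies an entanglement depth of at least about $1/(15\varepsilon^2)$, quadratically more than fidelity witnesses certify. We then give a witness that certifies a depth of $(1-O(p))N$ on $N$ qubits whenever the circuit error rate $p$ is below a constant threshold. The number of shots is independent of $N$, and the order of the deficit is optimal. With twelve circuits, the measurements need not be trusted. All results are analytical. The first holds at any error rate. The threshold proved for the second, $3\times10^{-6}$, is well below the error rates of current hardware.

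## I. Introduction

Preparing a large entangled state tests the gates, coherence and readout of a processor together. Kam *et al.* [1] ran two such benchmarks on IBM Quantum devices. They certified genuine multipartite entanglement (GME) in a 32-qubit Greenberger-Horne-Zeilinger (GHZ) state. They also showed bipartite entanglement throughout a 414-qubit native-graph state, with a protocol that needs as few as 36 circuits.

Both benchmarks have since advanced. GHZ states have been certified on 120 qubits with post-selection [2], with 140 announced, and on 114 qubits without it [3]. Cluster states have reached 95 qubits in one dimension and 72 in two [4]. Zander and Becker [5] reduced the whole-device bipartite test to two circuits, and found GME on subgraphs of up to 23 qubits. Other recent methods bound the number of separable parts [6], certify full inseparability from $O(\log N)$ samples [7], or score how well bipartite entanglement percolates [8].

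Neither benchmark certifies many-qubit entanglement as a device grows at a fixed error rate $p$. Local depolarizing noise destroys GME once $N\geq 2/p$, and a nearly perfect bipartite map can come from a mixture of states with small entangled blocks. We prove both facts below.

The quantity that remains meaningful is the entanglement depth, the size of the largest entangled block needed to produce the state [9, 10]. Lyu [11] recently determined it exactly for noisy GHZ states, and certified a depth of 29 from raw 100-qubit data. GHZ depth can stay large under local noise, but the signal that reveals it decays exponentially with $N$.

In this work, we certify a depth proportional to $N$ with a signal that does not decay. We use the same two circuits as Ref. [5] and change only the analysis. A boundary between unentangled regions produces a line of violated stabilizers within individual shots, whereas weak local noise rarely does. Our witness searches for these lines.

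Some forms of entanglement are already known to survive constant noise. These include many-copy distillability of cluster states [12] and long-range entanglement between two distant parties [13–15]. Neither implies a large depth for a single copy. Energy alone can force extensive depth in an all-to-all model [16], but Section III B excludes this for a planar graph state. We know of no earlier test that certifies extensive depth on planar hardware at a constant error rate with a constant number of shots. Table I is a guide to the results.

| Method | Circuits | Certified depth | Section |
|---|---|---|---|
| Any test on a depolarized GHZ state, $n_s$ shots | any | at most $\ln(3n_s)/p$ | V |
| Mean stabilizer values | 2 | order $1/\varepsilon^2$, which is optimal | III |
| Chain witness | 2 | $(1-O(p))N$ | IV A–C |
| Chain witness, untrusted measurements | 12 | $(1-O(p))N$ | IV D |

*Table I. Methods, the depth they certify on a large device, and where each is treated.*

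## II. Native-Graph States and Entanglement Depth

### A. Entanglement depth

Every pure state $\psi$ has a finest factorization over sets of qubits, which we call its *blocks*. Let $d(\psi)$ be the size of the largest block. For a mixed state, define

$$
D(\rho)=\min\max_i d(\psi_i),\qquad \bar D(\rho)=\min\sum_i q_i\,d(\psi_i), \tag{1}
$$

where the minima run over decompositions $\rho=\sum_i q_i|\psi_i\rangle\langle\psi_i|$ with $q_i>0$. Here $D$ is the entanglement depth, and GME means $D=N$. The mean depth $\bar D$ is the convex roof of $d$ [17], and $D\geq\bar D$.

### B. Graph states and the two circuits

Let the device graph $G$ be bipartite, with vertex classes $A$ and $B$, and let $\Gamma(v)$ denote the neighbours of $v$. The native-graph state $|G\rangle$ is obtained from $|+\rangle^{\otimes N}$ by a CZ gate on every edge. Its stabilizers are $S_v=X_v\prod_{u\in\Gamma(v)}Z_u$.

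Measuring $X$ on $A$ and $Z$ on $B$ gives every $S_v$ with $v\in A$. Exchanging the bases gives the rest [18]. In each shot, a fair coin selects one of these two circuits. A stabilizer is *violated* if it is measured and found to be $-1$. We write $\varepsilon_v=(1-\langle S_v\rangle)/2$.

An edge is *cut* in a pure state if its ends lie in different blocks. Every cut edge $(a,b)$ obeys the known inequality [5, 18]

$$
\varepsilon_a+\varepsilon_b\geq\tfrac12 . \tag{2}
$$

To see this, write $S_a=P\otimes P'$ and $S_b=O\otimes O'$, with the first factor acting on the block of $a$. The Pauli operators $P$ and $O$ anticommute, so $\langle P\rangle^2+\langle O\rangle^2\leq1$. The same holds for $P'$ and $O'$. The Cauchy–Schwarz inequality then gives $|\langle S_a\rangle|+|\langle S_b\rangle|\leq1$. Independent unbiased readout flips only shrink these moduli, so Eq. (2) also holds for raw data with such errors.

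For a set $T$ of qubits, let the *flag* $F_T$ equal 1 if some $S_v$ with $v\in T$ is violated in the shot, and 0 otherwise. Call $T$ *intact* if it lies within one block, and *broken* otherwise. A connected broken set contains a cut edge $(a,b)$. One circuit measures $S_a$ and the other measures $S_b$, so

$$
\mathbb E F_T\geq\eta\quad\text{for every connected broken }T, \tag{3}
$$

with $\eta=1/4$.

### C. The heavy-hexagonal layout

The heavy-hex lattice has a *hub* qubit on each vertex of a honeycomb and a *link* qubit on each edge. We describe a patch as an $L\times L$ array of *sites*.

Site $(i,j)$ has a left hub and a right hub, joined through an internal link. A horizontal link joins its right hub to the left hub of $(i+1,j)$. A vertical link joins $(i,j)$ to $(i,j+1)$, through their left hubs for odd $j$ and their right hubs for even $j$. A link between two sites belongs to the site with the smaller coordinates.

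Each site is connected and holds at most five qubits, and $N=5L^2-2L$. Two sites share an edge of $G$ exactly when they are adjacent in the array. For a square-lattice device, a site is a single qubit.

## III. Entanglement Depth from Mean Stabilizer Values

### A. A bound for any heavy-hex device

Let $G$ be any finite subgraph of the heavy-hex lattice, so that inactive qubits and couplers are allowed. Let $\beta$ be the mean number of lattice edges per qubit that are missing from $G$, counted at their ends in $G$. Let $\varepsilon<1/2$ be the mean of the $\varepsilon_v$.

**Result 1.** *Every state satisfies*

$$
D(\rho)\geq\frac{12-6\tau}{5\tau^2},\qquad \tau=\frac{6\varepsilon+\beta}{1-2\varepsilon}. \tag{4}
$$

*Proof.* Any decomposition of $\rho$ contains a pure state with mean stabilizer error at most $\varepsilon$. Fix this state. Its cut edges form a bipartite graph. By König's theorem, they are covered by a vertex set $U$ whose size equals that of their largest matching. Summing Eq. (2) over this matching gives $|U|\leq2\varepsilon N$.

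Every connected component of $G-U$ is intact. Together these components hold at least $(1-2\varepsilon)N$ qubits. A lattice edge leaving a component either ends in $U$ or is missing from $G$. The total number of leaving edges is therefore at most $3|U|+\beta N\leq(6\varepsilon+\beta)N$. Hence some component has $n$ qubits and $b\leq\tau n$ leaving edges.

Suppose it has $h$ hubs and $l$ links. Each internal lattice edge joins a hub to a link, so $2l\leq3h+b$, and thus $n\leq(5h+b)/2$.

Any $h$ vertices of the infinite honeycomb have at least $\sqrt{6h}$ outgoing edges (Ref. [19], Theorem 1). Each such honeycomb edge contains a distinct heavy-hex edge leaving the component, so $b^2\geq6h$. It follows that

$$
n\leq\frac{5b^2}{12}+\frac b2\leq\frac{5\tau^2n^2}{12}+\frac{\tau n}{2}.
$$

Solving for $n$ gives Eq. (4). ∎

On a square lattice, $n$ qubits have at least $4\sqrt n$ leaving edges. The same proof then gives $D\geq16(1-2\varepsilon)^2/(8\varepsilon+\beta)^2$. Matchings of cut edges were used by Li *et al.* [6], and bounding depth by an energy goes back to Ref. [10]. The isoperimetric step is what gives the quadratic gain.

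Table II compares Eq. (4) with two GME witnesses at the same $\varepsilon$. The stabilizer sum witness [5, 18] certifies $n$ qubits if $2n\varepsilon<1$. The fidelity witness does so if $(1-\varepsilon)^n>1/2$, where we take the violations to be independent.

| $\varepsilon$ | Stabilizer sum | Fidelity | Eq. (4), $N=1095$ | Eq. (4), $N\to\infty$ |
|---|---|---|---|---|
| 3% | 16 | 22 | 34 | 60 |
| 2% | 24 | 34 | 66 | 144 |
| 1% | 49 | 68 | 165 | 621 |
| 0.5% | 99 | 138 | 314 | 2574 |

*Table II. Certified depth, evaluated from the formulas for assumed values of $\varepsilon$. The finite patch has $L=15$ and $\beta=4L/N$.*

### B. The ceiling for local averages

Local averages cannot certify a depth that grows with the device. Fix an integer $R$ and overlay the sites with a grid of spacing $R$, shifted uniformly at random. Delete the edges that cross the grid, and prepare the graph state of what remains. The resulting mixture has depth at most $5R^2$.

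Its reduced state on an $r\times r$ square of sites is ideal unless a deleted edge touches the square. This happens with probability at most $2(r+1)/R$. A test that reads only these reduced states, and tolerates any error $\delta$ in trace distance from the ideal ones, therefore certifies depth at most $O(r^2/\delta^2)$. The negativity map of Ref. [1] and the criteria of Ref. [6] have $r=3$.

In this mixture, $S_v$ has mean 0 when a deleted edge touches $v$ and mean 1 otherwise. A qubit touches at most two edges between sites, so $\varepsilon_v\leq1/R$. Random local $Z$ flips raise each $\varepsilon_v$ separately to any value up to $1/2$, without increasing the depth. Any data with all $\varepsilon_v\in[1/R,1/2]$ are thus consistent with depth at most $5R^2$. The order $1/\varepsilon^2$ in Result 1 is optimal, and going further requires correlations within shots.

## IV. Extensive Entanglement Depth at a Constant Error Rate

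### A. Entanglement depth characterization protocol

Let $L=MR$ with $M\geq2$, and divide the patch into $M^2$ *cells* of $R\times R$ sites. Each cell has $R$ rows and $R$ columns, regarded as connected sets of qubits. Two cells *touch* if they share a side or a corner.

A *chain* is a sequence of distinct cells in which two cells touch exactly when they are consecutive. Set $m=\lceil2\log_3M\rceil$, which is at most $M$. A chain of $\ell<m$ cells *shadows* the square of $(2\ell-1)\times(2\ell-1)$ cells centred on its first cell. A chain of $m$ cells shadows every cell.

Each shot is processed as follows.

1. Prepare the native-graph state and run one of the two circuits at random.
2. Compute the flag of every row and column of every cell.
3. For each cell $Q$, let $y_Q$ be the fraction of its rows that are flagged or the fraction of its columns that are flagged, whichever is larger.
4. For each chain $\pi$ of at most $m$ cells, let $y_\pi$ be the mean of $y_Q$ along it. With $(t)_+=\max(t,0)$, set
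$$
\phi_Q=\max_{\pi\text{ shadows }Q}\left(\frac{10}{\eta}\,y_\pi-4\right)_+ .
$$
5. With $|\cdot|$ counting qubits, record
$$
W=\sum_{\text{cells }Q}|Q|\,\phi_Q+\frac1\eta\sum_{\text{rows }T}|T|\,F_T . \tag{5}
$$

The first term of $W$ accounts for regions that may be cut off from the main block. The second accounts for broken rows elsewhere.

### B. Validity of the witness

**Result 2.** *Every state satisfies $\bar D(\rho)\geq N-\mathbb EW$. No assumption is made about its preparation.*

*Proof.* Since $\mathbb EW$ is linear in $\rho$, it suffices to treat a pure state $\psi$. Call a cell *heavy* if $\mathbb Ey_Q\geq\eta/2$, and *light* otherwise. Call it *screened* if it is shadowed by a chain of heavy cells. A heavy cell shadows itself, so unscreened cells are light. A *path* of cells moves only across shared sides.

*Step 1: light cells that share a side share a block.* By Eq. (3), fewer than half the rows of a light cell are broken, and likewise for its columns. Every row meets every column. All intact rows and columns of the cell therefore lie in one block.

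Now take two horizontally adjacent light cells. Their rows join end to end into $R$ connected sets $T\cup T'$. Since $F_{T\cup T'}\leq F_T+F_{T'}$, the average of $\mathbb EF_{T\cup T'}$ over these sets is less than $\eta$. By Eq. (3), one of them is intact, so the two cells have the same block. Columns give the same conclusion for vertical neighbours.

*Step 2: any two unscreened cells $Q,Q'$ are joined by a path of light cells.* Suppose not. Let $J$ be a minimal set of heavy cells that meets every path from $Q$ to $Q'$.

The set $J$ is connected under touching, by the following argument of Timár [20]. Suppose it splits into nonempty parts $J_1$ and $J_2$ that do not touch. By minimality, there are paths $\gamma_1$ avoiding $J_2$ and $\gamma_2$ avoiding $J_1$. As an edge set modulo 2, $\gamma_1+\gamma_2$ is a sum of elementary loops through $2\times2$ cells.

Let $\sigma_1$ be the sum of those loops that meet $J_1$, and let $\sigma_2$ be the sum of the others. The four cells of a loop touch each other, so $\sigma_1$ avoids $J_2$. The edge set $\gamma_1+\sigma_1=\gamma_2+\sigma_2$ then avoids all of $J$. It has odd degree exactly at $Q$ and $Q'$, so it contains a path between them. This contradicts the choice of $J$.

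Let $\ell$ be the length, in cells, of the longer side of the bounding rectangle of $J$. A shortest sequence of touching cells in $J$ that spans this length is a chain of at least $\ell$ heavy cells.

If $\ell\geq m$, the first $m$ cells of this chain shadow $Q$. If $\ell<m\leq M$, the cells outside the rectangle are connected by paths that avoid it, so $Q$ or $Q'$ lies inside. That cell is shadowed by the first $\ell$ cells of the chain. Both cases contradict the assumption that $Q$ and $Q'$ are unscreened.

*Step 3: counting.* By Steps 1 and 2, one block contains every intact row of every unscreened cell. Hence

$$
d(\psi)\geq N-\sum_{Q\text{ screened}}|Q|-\sum_{\text{broken rows }T}|T| .
$$

A screened cell is shadowed by a chain with $\mathbb Ey_\pi\geq\eta/2$, so $\mathbb E\phi_Q\geq1$. A broken row has $\mathbb EF_T/\eta\geq1$. All terms of $W$ are nonnegative, so the two sums together are at most $\mathbb EW$. ∎

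### C. The noise threshold

We now show that a noisy device gives a small value of $\mathbb EW$. The circuit *locations* are the qubit preparations, the CZ gates and the measurements. Idle errors are charged to the preceding location.

We assume local stochastic noise of rate $p$ [21]: any $k$ specified locations are all faulty with probability at most $p^k$. The operations at faulty locations are arbitrary and may be correlated. A measurement fault acts just before an ideal measurement, and the noise does not depend on which circuit is chosen. Readout flips are included as $Y$ errors.

**Result 3.** *On a heavy-hex patch with $R=60$, any $M\geq2$ and $p\leq3\times10^{-6}$,*

$$
\bar D(\rho)\geq N-\mathbb EW\geq(1-2.8\times10^4\,p)\,N>0.91\,N. \tag{6}
$$

*More generally, $\mathbb EW\leq cpN$ for $p\leq p_0$ in each case of Table III.*

| Setting | $\Delta$ | $R$ | $n_{\rm cell}$ | $n_{\rm row}$ | $p_0$ | $c$ |
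|---|---|---|---|---|---|---|
| Heavy-hex | 3 | 60 | 61440 | 2912 | $3\times10^{-6}$ | $2.8\times10^4$ |
| Square | 4 | 80 | 40320 | 1452 | $4.6\times10^{-6}$ | $1.6\times10^4$ |
| Square, final $Z$ errors only | 1 | 20 | 200 | 10 | $9.4\times10^{-4}$ | 90 |
| Heavy-hex, untrusted (Section IV D) | 2 | 210 | 732736 | 17120 | $2.5\times10^{-7}$ | $5.5\times10^5$ |

*Table III. One fault causes at most $\Delta$ violations, and $R=5\Delta/\eta$. In any one circuit, at most $n_{\rm cell}$ locations can affect a given cell and at most $n_{\rm row}$ can affect a given row.*

*Proof. Step 1: the reach of a fault.* Fix the faulty locations and expand their operations in Paulis. Commute a Pauli error on qubit $a$ through the remaining CZ gates, and use $X_a|G\rangle=\prod_{u\in\Gamma(a)}Z_u|G\rangle$. The error then acts as a product of $Z$ operators within $\{a\}\cup\Gamma(a)$, and can flip only the stabilizers of those qubits. A stabilizer outside the reach of all faults equals $+1$ on every term of the expansion, so it is never violated.

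Each circuit measures the stabilizers of only one vertex class. A single-qubit fault at $a$ can therefore violate either $S_a$ alone or stabilizers in $\Gamma(a)$. A gate fault can violate only stabilizers in $\Gamma(a)$, where $a$ is the end measured in $Z$. In both cases, assign the location to the site of $a$.

On the heavy-hex lattice this gives $\Delta=3$. Each site has at most 10 single-qubit locations and 6 gates, and a fault affects only its own site and adjacent ones. We may thus take $n_{\rm cell}=16(R^2+4R)$ and $n_{\rm row}=16(3R+2)$.

On the square lattice, $\Delta=4$ and the factor 16 becomes 6. A final $Z$ error affects only its own stabilizer, which gives $n_{\rm cell}=R^2/2$ and $n_{\rm row}=R/2$.

*Step 2: one chain.* Put $x=p\,n_{\rm cell}$. In every case of Table III, $p\leq p_0$ implies $x\leq0.189$. Fix the circuit and a chain $\pi$ of $\ell$ cells. Let $f$ be the number of faults among the at most $\ell n_{\rm cell}$ locations that can affect it.

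A violation flags one row and one column, so $y_\pi\leq\Delta f/(R\ell)=\eta f/(5\ell)$. Therefore

$$
\left(\frac{10}{\eta}y_\pi-4\right)_+\leq\frac2\ell\,(f-2\ell)_+\leq\frac2\ell\binom{f}{2\ell+1}.
$$

The noise model gives $\mathbb E\binom fk\leq(\ell x)^k/k!$, and Stirling's bound gives $(2\ell)!\geq\frac72(2\ell/e)^{2\ell}$. Hence

$$
\mathbb E\left(\frac{10}{\eta}y_\pi-4\right)_+\leq\frac{4x}{7(2\ell+1)}\left(\frac{ex}{2}\right)^{2\ell}. \tag{7}
$$

*Step 3: all chains.* We sum over chains as in the Peierls argument [22]. The second cell of a chain can be chosen in at most 8 ways. Each later cell can be chosen in at most 5 ways, because it cannot equal or touch the cell two places before it. At most $\frac8{25}5^\ell$ chains of $\ell$ cells thus start at a given cell.

A chain that shadows $Q$ has at most $(2\ell-1)^2$ possible first cells if $\ell<m$, and $M^2$ if $\ell=m$. Let $z=5(ex/2)^2$, which is below $1/3$ for $x\leq0.189$. Bounding the maximum in $\phi_Q$ by a sum and using Eq. (7),

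$$
\mathbb E\phi_Q\leq\frac{32x}{175}\left[\sum_{\ell\geq1}(2\ell-1)z^\ell+\frac{M^2z^m}{3}\right]\leq\frac{32x}{175}\cdot\frac43\leq\frac x4 .
$$

Here the series equals $z(1+z)/(1-z)^2\leq1$, and $M^2z^m\leq1$ by the choice of $m$.

Finally, a union bound gives $\mathbb EF_T\leq p\,n_{\rm row}$ for each row. The cells and the rows each partition the qubits, so

$$
\mathbb EW\leq\left(\frac{n_{\rm cell}}4+\frac{n_{\rm row}}\eta\right)pN\leq cpN.
$$

Result 2 then gives Eq. (6). ∎

The witness is efficient to estimate. For $\eta=1/4$, every shot has $0\leq W\leq40N$. By Hoeffding's inequality,

$$
n_s=\left\lceil 800\,\delta^{-2}\ln(2/\alpha)\right\rceil
$$

independent shots determine $\mathbb EW$ to within $\delta N$ with confidence $1-\alpha$, whatever the value of $N$. There are $O(M^25^m)=O(M^{4.93})$ chains, so direct enumeration processes a shot in time $O(N^{2.5})$.

### D. Untrusted measurements

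The proof of Result 2 used only Eq. (3) and linearity in the state. We now obtain Eq. (3) without trusting the measurements. Each qubit is treated as a quantum system of unknown dimension, whose measurement acts on that system alone and depends only on its own setting.

Choose one of the three link types (internal, horizontal or vertical) at random, and measure all other links in $Z$. Each chosen link $w$ forms a triple $(u,w,v)$ with its two hubs, and these triples are disjoint. Measure all triples in one of the bases $ZXZ$, $YYZ$, $ZYY$ or $YXY$, again chosen at random. Any remaining hubs are measured in $Z$. This makes twelve circuits.

Multiply the $Y$ outcome of each hub by the outcomes of its other links. For ideal measurements, the product of the three outcomes is then the value of $S_w$, $S_uS_w$, $S_wS_v$ or $-S_uS_wS_v$, respectively. Record a violation at $w$ if this product differs from its value on $|G\rangle$, and define the flags from these violations. This is a graph-state Mermin test [23].

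Suppose an edge at $w$ is cut. After conditioning on the outcomes of the other links, some member of the triple is in a product state with the remaining two. The expression

$$
\langle ZXZ\rangle+\langle YYZ\rangle+\langle ZYY\rangle-\langle YXY\rangle
$$

is linear in that member's two expectation values. When both are $\pm1$, it is a CHSH expression for the remaining pair. By Tsirelson's bound it is at most $2\sqrt2$, which is the known biseparable bound [24].

A violation is therefore recorded at $w$ with probability at least $\frac13\cdot\frac12(1-1/\sqrt2)>1/21$. Every edge has a link at one end, so Eq. (3) and Result 2 hold with $\eta=1/21$.

On a device with the noise of Section IV C, one fault affects at most two of the chosen triples. Their links lie within two sites of the fault, where each gate is assigned to the site of its hub. Thus $\Delta=2$, $n_{\rm cell}=16(R+4)^2$ and $n_{\rm row}=80(R+4)$. Steps 2 and 3 of the proof of Result 3 give the last line of Table III.

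## V. Limits Imposed by Local Noise

Suppose each qubit of the prepared state is independently replaced by the maximally mixed state with probability $p$. This is a special case of our noise model, and it limits what any protocol can achieve.

*The deficit is necessarily of order $pN$.* A replaced qubit is unentangled, so $\bar D\leq(1-p)N+1$. Equation (6) is optimal up to the coefficient of $p$.

*Whole-device GME is lost.* We adapt the grouping argument of Ref. [25]. Let $G$ be connected, and let $\rho_v$ be its graph state with only qubit $v$ replaced. Terms with two or more replacements are biseparable. The other terms sum to

$$
(1-p)^{N-1}\sum_v\left[\frac{1-p}{N}|G\rangle\langle G|+p\,\rho_v\right].
$$

Across the partition between $v$ and the rest, $|G\rangle$ is a Bell pair, so each bracket is an unnormalized two-qubit Werner state. Such a state is separable when the Bell pair carries at most one third of its weight. The noisy state is therefore biseparable for $p\geq2/(N+2)$. This includes GHZ states, which are locally equivalent to star graph states.

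*GHZ states need exponentially many shots.* One replacement leaves a GHZ state diagonal in the computational basis. Hence $n_s$ copies of the noisy state are within trace distance $n_s(1-p)^N$ of copies of a fully separable state. An entanglement test with both error probabilities at most $1/3$ needs $n_s(1-p)^N\geq1/3$. This gives $N\leq\ln(3n_s)/p$, including for the exact witnesses of Ref. [11].

*One dimension is insufficient.* Replacing a qubit is equivalent to measuring it in $Z$ and then replacing it, and this measurement splits a path graph state. The mean depth is therefore at most one more than the expected length of the longest unreplaced run, which is $O(p^{-1}\log N)$.

## VI. Discussion

We showed that the native-graph state used in Ref. [1] supports a much stronger benchmark than whole-device bipartite entanglement. With two circuits in place of 36, mean stabilizer values certify a depth of order $1/\varepsilon^2$. Below a constant error threshold, correlations within the same shots certify all but an $O(p)$ fraction of the device. Both scalings are optimal. The tomography of Ref. [1] remains useful for diagnostics, since two circuits do not determine pair density matrices.

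We report no experiment and claim no hardware record. Result 1 can be applied now. For example, a mean stabilizer error of 1% on a 1095-qubit patch would certify a depth of 165, more than the largest GHZ states reported in Refs. [2, 3].

Result 3 is an asymptotic guarantee. Its heavy-hex cells hold about 18,000 qubits, and its threshold is roughly three orders of magnitude below current gate and readout errors. The proof charges every fault its worst possible effect, and we have not optimized the constants. Because Result 2 holds for every cell size, smaller cells can be tried on hardware without affecting the validity of the certificate. The true threshold for extensive depth remains an open question.

## References

[1] J. F. Kam, H. Kang, C. D. Hill, G. J. Mooney and L. C. L. Hollenberg, Phys. Rev. Research **6**, 033155 (2024), arXiv:2312.15170.

[2] A. Javadi-Abhari, S. Martiel, A. Seif, M. Takita and K. X. Wei, arXiv:2510.09520.

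[3] P. Gauthier, arXiv:2612.37127, and references therein.

[4] T. Jiang *et al.*, arXiv:2505.01978.

[5] R. Zander and C. K.-U. Becker, arXiv:2402.00766.

[6] N. K. H. Li, X. Dai, M. H. Muñoz-Arias, K. Reuer, M. Huber and N. Friis, arXiv:2504.21076.

[7] Z. Du, J. Liu, E. X. Huber, Z.-W. Liu and X. Ma, arXiv:2509.17580.

[8] A. Machino *et al.*, arXiv:2611.17941.

[9] A. Sørensen and K. Mølmer, Phys. Rev. Lett. **86**, 4431 (2001).

[10] O. Gühne, G. Tóth and H. J. Briegel, New J. Phys. **7**, 229 (2005); O. Gühne and G. Tóth, arXiv:quant-ph/0510186.

[11] L. Lyu, arXiv:2612.13849.

[12] W. Dür and H.-J. Briegel, Phys. Rev. Lett. **92**, 180403 (2004).

[13] D. Aharonov, Phys. Rev. A **62**, 062311 (2000).

[14] R. Raussendorf, S. Bravyi and J. Harrington, Phys. Rev. A **71**, 062313 (2005).

[15] D. Harley and R. Koenig, arXiv:2604.05870.

[16] *Extensive entanglement depth in the quantum two-spin glass*, arXiv:2612.48408.

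[17] S. Szalay and G. Tóth, arXiv:2408.15350.

[18] G. Tóth and O. Gühne, Phys. Rev. A **72**, 022340 (2005).

[19] B. Grußien, arXiv:1201.0697.

[20] Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013).

[21] D. Gottesman, Quantum Inf. Comput. **14**, 1338 (2014).

[22] R. Peierls, Proc. Cambridge Philos. Soc. **32**, 477 (1936).

[23] O. Gühne, G. Tóth, P. Hyllus and H. J. Briegel, Phys. Rev. Lett. **95**, 120405 (2005).

[24] J.-D. Bancal, N. Gisin, Y.-C. Liang and S. Pironio, Phys. Rev. Lett. **106**, 250404 (2011).

[25] P. Contreras-Tejada, C. Palazuelos and J. I. de Vicente, arXiv:2106.04634.
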